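\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\p}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}\newcommand{\fs}{\mathfrak s}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

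\begin{document}
\title{Trees and the homotopy weight system of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Suzuki showed that the $sl_2$ weight system maps connected trees with distinct labels onto the invariant tensors, up to a cokernel of dimension at most one. We prove a version of this theorem for every complex simple Lie algebra. Outside an exponentially negligible set of isotypic components, the cokernel is obtained by restricting tensors to one explicit subalgebra. This gives the exact asymptotics of the rank and of the dimension of the cokernel. For $sl_2$ we also answer a question of Meilhan and Suzuki: the kernel is spanned by $1$-loop relators in every degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of dimension $d$, and let $G=\Aut(\g)$. The weight system of $\g$ assigns a $G$-invariant tensor to each Jacobi diagram. It is the map through which the Kontsevich integral produces the quantum invariants attached to $\g$. We study its homotopy part on connected trees,
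$$W_n\colon \mathcal C_n\longrightarrow I_n:=(\g^{\otimes n})^G\qquad(n\ge2),$$
where $\mathcal C_n$ is the $(n-2)!$-dimensional space of connected trees with legs labeled bijectively by $1,\dots,n$. This map commutes with the symmetric group $\mathfrak S_n$. We regard tensors as multilinear forms by means of the Killing form $\kappa$.

For $\g=sl_2$, Meilhan and Suzuki \cite[Theorem 1.2]{MS} proved that $W_n$ is injective exactly when $n\le5$, that it is onto for $n=2$ and for odd $n$, and that its cokernel is a line for even $n\ge4$. They also constructed elements of the kernel, the \emph{$1$-loop relators}. They checked by computer that these span the kernel up to degree $8$, and asked how far this persists.

The surjectivity statement is special to $sl_2$, as one sees quickly.

\begin{lemma}\label{onto}
The map $W_n$ is onto if and only if $n\le 3$, or $\g=sl_2$ and $n$ is odd.
\end{lemma}

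What does extend is the description of the cokernel. For $sl_2$ and $n\ge3$, it is the space of Weyl-invariant $n$-linear forms on a Cartan subalgebra. In general the Cartan subalgebra must be replaced by the subalgebra $\h$ of Table \ref{tab}, whose dimension we denote by $e$. The last column of the table is needed only in the proofs.

\begin{table}[h]
\begin{tabular}{|l|l|c|l|}\hline
$\g$&$\h$&$e=\dim\h$&larger subalgebras\\\hline
$sl_r$, $r\ge2$&$gl_{r-1}$&$(r-1)^2$&$so_5$ if $r=4$\\
$sp_{2r}$, $r\ge2$&$sp_{2r-2}\oplus sp_2$&$2r^2-3r+4$&\\
$so_7$&$G_2$&$14$&$so_6$\\
$so_9$&$so_8$&$28$&\\
$so_r$, $r=8$ or $r\ge10$&$so_{r-2}\oplus so_2$&$\binom{r-2}2+1$&$so_{r-1}$\\
$G_2$&$sl_2\oplus sl_2$&$6$&$sl_3$\\
$F_4$&$sp_6\oplus sl_2$&$24$&$so_8$, $so_9$\\
$E_6$&$so_{10}\oplus\C$&$46$&$F_4$\\
$E_7$&$E_6\oplus\C$&$79$&\\
$E_8$&$E_7\oplus sl_2$&$136$&\\\hline
\end{tabular}
\medskip
\caption{The subalgebra $\h$ which governs the cokernel of $W_n$.}\label{tab}
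\end{table}

Let $H$ be the normalizer of $\h$ in $G$. Restriction of forms defines a map $r_n\colon I_n\to J_n$, with the following target.
\begin{itemize}
\item If $\g\ne so_7,so_9$, then $J_n=(\h^{\otimes n})^H$.
\item If $\g=so_9$, then $J_n=(\h^{\otimes n})^H/(\h^{\otimes n})^{\Aut(\h)}$.
\item If $\g=so_7$, then $J_n$ consists of the $H$-invariant linear forms on
$$\textstyle\bigoplus_{i=1}^n\h^{\otimes (i-1)}\otimes\h^\perp\otimes\h^{\otimes (n-i)}$$
which vanish on $\xi\cdot\h^{\otimes n}$ for all $\xi\in\h^\perp$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
For each simple Lie algebra $\g$ there is an integer $N$ such that, for every $n$ and every partition $\lambda$ of $n$ with $\lambda_e\ge N$:
\begin{itemize}
\item[(i)] $\im W_n$ and $\Ker r_n$ have the same $\lambda$-isotypic component;
\item[(ii)] $r_n$ maps the $\lambda$-isotypic component of $I_n$ onto that of $J_n$.
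\end{itemize}
\end{theorem}

For $sl_2$ we have $e=1$, so that every relevant $\lambda$ is covered once $n$ is large, and we recover the cokernel found in \cite{MS}. In general the omitted components are exponentially smaller than the cokernel.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] $\dim\Coker W_n=\dim J_n+O(n^a(e-1)^n)$ for some $a=a(\g)$.
\item[(ii)] For $\g\ne sl_2$ there is $\gamma=\gamma(\g)>0$ such that
$$\dim\Coker W_n\sim\begin{cases}\gamma\, n^{-\frac12\dim[\h,\h]}\,e^n&\text{if }\g\ne so_7,\\ \gamma\, n^{-6}\,14^n&\text{if }\g=so_7.\end{cases}$$
\item[(iii)] Let $G_c$ be the automorphism group of the compact form of $\g$, with the metric $-\kappa$. Then
$$\dim\im W_n\sim\dim I_n\sim\frac{1}{\vol G_c}\Big(\frac{2\pi d}{n}\Big)^{d/2}d^{\,n}.$$
\end{itemize}
\end{corollary}

Our second theorem settles the question on the kernel. The relators are recalled in Section \ref{sec:ker}.

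\begin{theorem}\label{ker}
For $\g=sl_2$ and every $n$, the kernel of $W_n$ is spanned by the $1$-loop relators. This holds already over $\mathbb Q$.
\end{theorem}

The kernel of $W_n$ is the space of multilinear Lie identities of $\g$ of degree $n-1$. Theorem \ref{ker} relies on the theorem of Razmyslov and Filippov that the identities of $sl_2$ are generated in degree $5$ \cite{Ra1,Fi}. In the same language, $\dim\im W_n$ is the $(n-1)$st codimension of $\g$. The closest earlier result we know for general $\g$ is that of Giambruno, Regev and Zaicev \cite{GRZ}, namely $(\dim\im W_n)^{1/n}\to d$. Corollary \ref{cor}(iii) is the Lie counterpart of Regev's theorem on matrices \cite{Re}; see also \cite{Fo,KS}. We know of no earlier description of the cokernel for $\g\neq sl_2$. Invariant tensors of the adjoint representation are counted in \cite{BPV}, and invariant operations are compared with Lie polynomials for vector fields on the line in \cite{DMS}.

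Theorem \ref{main} is deduced from an algebraic statement, Theorem \ref{key}, which compares Lie polynomials with all equivariant polynomial maps $\g^m\to\g$. Its proof uses Razmyslov's device of absorbing traces into alternating polynomials \cite{Ra2}, and a comparison of traces with invariants of the kind studied by Vinberg \cite{Vi} and Losev \cite{Lo}. We combine these with an expansion in the directions normal to a subalgebra, modeled on Luna's slice theorem \cite{Lu}.

\begin{remark}
We do not compute $N$. For $\g\ne sl_2$ we determine neither the components with $\lambda_e<N$ nor the range in which $W_n$ is injective. Some restriction on $\lambda$ is unavoidable. Indeed, if $G$ is connected and $\g\ne sl_2$, the volume form of $\g$ lies in $\Ker r_d$. It is not in $\im W_d$, because antisymmetrizing a tree with at least four legs gives zero by the Jacobi identity.
\end{remark}

\begin{remark}
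By \cite{HM}, the first non-vanishing Milnor link-homotopy invariants of a string link are equivalent to the leading homotopy tree term of its Kontsevich integral. Theorem \ref{ker} thus describes, in every length, the information lost when this term is evaluated in $sl_2$. Corollary \ref{cor}(iii) measures how much is retained by $\g$.
\end{remark}

Section \ref{sec:2} fixes notation, proves Lemma \ref{onto} and collects the facts we need about Table \ref{tab}. In Section \ref{sec:3} we state Theorem \ref{key}, derive Theorem \ref{main} and Corollary \ref{cor} from it, and prove Theorem \ref{ker}. Section \ref{sec:4} contains the proof of Theorem \ref{key}.

\section{Jacobi diagrams and the weight system of $\g$}\label{sec:2}

\subsection{Trees and Lie polynomials}
Trees are unitrivalent, with a cyclic order at each trivalent vertex, and are taken modulo the AS and IHX relations. A rooted tree is the same thing as a Lie monomial in its labels. Rooting at the leg $n$ identifies $\mathcal C_n$ with the space of multilinear Lie polynomials $\ell(x_1,\dots,x_{n-1})$, and
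$$W_n(\ell)(x_1,\dots,x_n)=\kappa\big(\ell(x_1,\dots,x_{n-1}),x_n\big).$$
Rescaling $\kappa$ does not affect the kernel or the image.

For rooted trees $s,t,z_1,\dots,z_j$ with disjoint label sets, let $\langle s|z_1\cdots z_j|t\rangle$ be the tree obtained by joining the roots of $s$ and $[z_1,[\dots,[z_j,t]]]$. We extend this notation linearly. By IHX, a bracket $[z,z']$ in the middle slot may be replaced by $zz'-z'z$. We also have
\begin{equation}\label{slide}
\langle[z,s]|w|t\rangle=-\langle s|zw|t\rangle,\qquad\langle s|w|[z,t]\rangle=\langle s|wz|t\rangle .
\end{equation}
For two fixed labels $a,b$, the linear trees $\langle a|w|b\rangle$, where $w$ runs over the orderings of the other labels, form a basis of $\mathcal C_n$.

\subsection{Proof of Lemma \ref{onto}}
The spaces $I_2$ and $I_3$ are spanned by $\kappa(x,y)$ and $\kappa([x,y],z)$. (The symmetric cubic invariant of $sl_r$ changes sign under $x\mapsto-x^{T}$.) For even $n\ge4$, trees vanish on a Cartan subalgebra and a product of Killing forms does not.

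Let $n\ge5$ be odd. The case of $sl_2$ is in \cite{MS}. Otherwise $\g$ contains a subalgebra $sl_2\oplus\C z$ with $z$ central in it and $\kappa(z,z)\ne0$. Take for $x_1,x_2,x_3$ a basis of $sl_2$, and put $x_4=\dots=x_n=z$. Every tree vanishes on these vectors, whereas $\kappa([x_1,x_2],x_3)\kappa(x_4,x_5)\cdots\kappa(x_{n-1},x_n)\neq0$. \qed

\subsection{Large reductive subalgebras}
A subalgebra is \emph{reductive in $\g$} if it acts completely reducibly on $\g$. We call a subalgebra \emph{listed} if it is $\h$ or one of the larger subalgebras of Table \ref{tab}, with its standard embedding. The listed subalgebras of $\g$ have distinct dimensions.

\begin{lemma}\label{list}
A proper subalgebra which is reductive in $\g$ and has dimension at least $e$ is $G$-conjugate to a listed one.
\end{lemma}
\begin{proof}
We compare dimensions in the classification of maximal reductive subalgebras \cite{BdS,Dy}. For classical $\g$, those of dimension at least $e$ are the listed ones and, in $so_8$, their images under triality. For $G_2,F_4,E_6,E_7,E_8$, the unlisted ones have dimension at most $3,17,38,69,120$ respectively.

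It remains to look inside the larger subalgebras. The proper reductive subalgebras of $so_5$, $so_6$, $so_{r-1}$, $sl_3$, $F_4$ have dimension at most $6$, $10$, $\binom{r-2}2$, $4$, $36$, which is less than $e$ in the corresponding row. Finally, those of $so_9\subset F_4$ other than $so_8$ have dimension at most $22<24$.
\end{proof}

Let $\fk$ be listed. The form $\kappa$ is nondegenerate on $\fk$. Put $\p=\fk^\perp$, and let $K$ be the normalizer of $\fk$ in $G$, a reductive group with Lie algebra $\fk$. We call the pair $G_2\subset so_7$ \emph{special}.

\begin{lemma}\label{props}
\begin{itemize}
\item[(a)] $\p$ is a sum of pairwise non-isomorphic, faithful, irreducible $\fk$-modules, and $K$ permutes them transitively.
\item[(b)] An automorphism of $\fk$ which preserves the isomorphism class of one of these summands is induced by $K$. If $\dim\fk>e$, then $\fk$ is simple and all its automorphisms are induced by $K$.
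\item[(c)] If $\fk$ is simple, its Casimir element, normalized to be $1$ on $\fk$, acts on $\p$ by a scalar $\beta\ne0,1$.
\item[(d)] If the pair is not special, there is a diagonalizable group $Z\subset K$ whose weight spaces $\g_\alpha$ are $\g_0=\fk$ and the summands of $\p$. The set $\Xi$ of weights is $\Z/2$, $\Z/3$, $(\Z/2)^2$ or $\{0,\pm1\}\subset\Z$. Moreover $[\g_\alpha,\g_{\alpha'}]=\g_{\alpha+\alpha'}$ whenever $\alpha\ne0$ and $\alpha,\alpha',\alpha+\alpha'\in\Xi$.
\item[(e)] For the special pair, $[\p,\p]=\g$. In this case we put $Z=1$.
\end{itemize}
\end{lemma}
\begin{proof}
There are four kinds of pairs.
\begin{itemize}
\item If $\fk$ has a center, the pair is Hermitian symmetric. Then $\p=V\oplus V^*$, a Chevalley involution exchanges the two summands, and $Z$ is the central torus.
\item For the other symmetric pairs, $\p$ is irreducible and $Z$ is generated by the involution.
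\item For $sl_3\subset G_2$ and $so_8\subset F_4$, the summands of $\p$ are the two $3$-dimensional, respectively the three $8$-dimensional, modules. Here $Z$ is the center of $SL_3$, respectively $Spin_8$, and the Weyl group of $\g$ induces all diagram automorphisms of $\fk$.
\item For the special pair, $\p$ is the $7$-dimensional module.
\end{itemize}
This gives (a). Apart from the third kind, the only outer automorphisms which occur in (b) come from $O_{2t}$ acting on a summand $so_{2t}$ of $\fk$ in an orthogonal $\g$ (including $so_4\subset so_5=sp_4$). These extend to $\g$.

In (c), $\beta=(t-1)/(2t-4)$ for $so_t\subset so_{t+1}$ with $t\geq5$. It equals $4/9$, $7/12$, $9/14$, $2/3$, $1/2$ for $sl_3\subset G_2$, $so_8\subset F_4$, $so_9\subset F_4$, $F_4\subset E_6$, $G_2\subset so_7$ respectively.

The orthogonal of $[\g_\alpha,\g_{-\alpha}]$ in $\fk$ kills $\g_\alpha$, so it is zero by faithfulness. The remaining brackets in (d) are nonzero, as one sees on the roots, and so fill the irreducible target. In (e), faithfulness shows likewise that the submodule $[\p,\p]$ projects onto $\fk$. It is not contained in $\fk$, since the pair is not symmetric.
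\end{proof}

\section{Invariant tensors and the homotopy weight system}\label{sec:3}

\subsection{Covariants and their leading terms}\label{sec:lead}
Fix $m\ge d$. Let $A=\C[\g^m]^G$, and let $\Cov=\Cov(\g)$ be the finitely generated $A$-module of $G$-equivariant polynomial maps $\g^m\to\g$. Let $L=L(\g)\subset\Cov$ be the Lie algebra generated over $\C$ by the projections $X_1,\dots,X_m$. Note that $L$ is not an $A$-module.

The group $GL_m$ acts by linear substitutions. A polynomial $GL_m$-module is called \emph{$k$-thin} if $\lambda_{k+1}$ is bounded on the highest weights $\lambda$ of its constituents. This property passes to submodules, quotients and extensions.

The modules considered in this section are subquotients of $\C[\g^m]\otimes\g$, functorial in $\C^m$. Their constituents have at most $d$ rows, with multiplicities independent of $m$. By Schur--Weyl duality, these are also the multiplicities of the symmetric group in the multilinear parts. The multilinear parts of degree $n-1$ of $\Cov$ and $L$ are $I_n$ and $\im W_n$.

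Let $\fk$ be listed. For $c\in\Cov$, $x\in\fk^m$ and $p\in\p^m$, write
$$c(x+p)=\textstyle\sum_{j\ge0} c_j(x;p),$$
with $c_j$ homogeneous of degree $j$ in $p$. Put $F^j=\{c: c_0=\dots=c_{j-1}=0\}$. Let $M^j$ be the space of $K$-equivariant polynomial maps $\phi\colon\fk^m\times\p^m\to\g$ which are homogeneous of degree $j$ in $p$ and satisfy
$$\phi(x;p+[\xi,x])=\phi(x;p)\qquad\text{for all }\xi\in\p .$$
If $c\in F^j$, then $c_j\in M^j$. To see this, take the terms of degree $j-1$ in $p$ in the identity $dc_{x+p}([\xi,x+p])=[\xi,c(x+p)]$.

Let $L^j\subset\gr^j\subset M^j$ be the images of $L\cap F^j$ and $F^j$ under $c\mapsto c_j$. Let $M^1_\p\subset M^1$ consist of the maps with values in $\p$. Since $[\fk,\p]\subset\p$, the term $\ell_1$ takes values in $\p$ for every $\ell\in L$. If the pair is not special, equivariance under $Z$ shows that $M^1=M^1_\p$ and that the elements of $M^0$ take values in $\fk$.

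We write $M\approx M'$ if $M$ and $M'$ have the same $\lambda$-isotypic component whenever $\lambda_e$ is large enough.

\begin{theorem}\label{key}
For $\fk=\h$ we have:
\begin{itemize}
\item[(i)] $L\cap F^2\approx F^2$ and $L^1\approx M^1_\p$;
\item[(ii)] $\gr^0\approx M^0$ and $\gr^1\approx M^1$;
\item[(iii)] $L^0\approx\Cov(\h)$, if $\h$ is simple.
\end{itemize}
\end{theorem}
The proof occupies Section \ref{sec:4}.

\subsection{Proof of Theorem \ref{main}}
If $\lambda_e>N$, then every constituent $\mu$ of the restriction of $\lambda$ to $\mathfrak S_{n-1}$ has $\mu_e\ge N$. So it suffices to work in a $\mu$-isotypic component for $\mathfrak S_{n-1}$ with $\mu_e$ large. There the relations $\approx$ of Theorem \ref{key} become equalities of multilinear parts.

Suppose first that $\g\ne so_7$. Then $M^1=M^1_\p$, so (i) gives $F^1\subset L$ in our component. By (ii), restriction to $\h$ therefore identifies $\Cov/L$ with $M^0/L^0$. The multilinear part of $M^0$ is $(\h^{\otimes n})^H$. If $\g=so_9$, we conclude by (iii). In the other cases $\h$ is not simple. A homogeneous Lie polynomial of degree at least $2$ on $\h$ is then determined by its restrictions to the simple ideals, which have dimension less than $e$. Hence $L^0\approx0$, and the theorem follows.

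Now let $\g=so_7$, so that $H=\Aut(\h)$. The tensor $r_n(c)$ is the pair formed by the $\p$-component of $c_0$ and the $\h$-component of $c_1$. It vanishes for $c\in L$.

Conversely, let $r_n(c)=0$. Then $c_0\in\Cov(\h)$, and by (iii) we can subtract an element of $L$ to get $c\in F^1$. Now $c_1\in M^1_\p$. By (i) we can subtract another element of $L$ to get $c\in F^2$, and then $c\in L$.

Finally let $(\phi_0,\phi_1)\in J_n$. As $\phi_0\in M^0$, statement (ii) lets us subtract an element of $\im r_n$ and assume $\phi_0=0$. The condition defining $J_n$ then says that $\phi_1\in M^1$. By (ii) again, $\phi_1=c_1$ for some $c\in F^1$, and $r_n(c)=(0,\phi_1)$. \qed

\subsection{Proof of Corollary \ref{cor}}
The partitions occurring in $\g^{\otimes n}$ have at most $d$ rows. Their number and their multiplicities are polynomially bounded in $n$. The irreducible module of type $\lambda$ has dimension at most $n!/\prod\lambda_i!$. If $e\ge 2$ and $\lambda_e<N$, this is at most $n^{dN}(e-1)^n$. If $e=1$, no such $\lambda$ occurs for large $n$. This proves (i).

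Let a compact Lie group $S$ of dimension $s$ act faithfully on a real vector space $E$ of dimension $k$, with $-1\notin S$. Then $|\tr g|<k$ for $g\ne1$, and $\tr\exp X=k-\frac12|X|^2+O(|X|^4)$, where $|X|^2=-\tr X^2$. For any $S$-module $E'$, Laplace's method applied to the character integral gives
\begin{equation}\label{laplace}
\dim(E^{\otimes n}\otimes E')^S\sim\frac{\dim E'}{\vol S}\Big(\frac{2\pi k}n\Big)^{s/2}k^n .
\end{equation}
The map $-1$ is not an automorphism of a non-abelian Lie algebra. So \eqref{laplace} applies to $G_c$ and, for $\g\ne sl_2$, to the compact form of the image of $H$ in $\Aut(\h)$, which has dimension $\dim[\h,\h]$. Together with (i) and $e<d$, this gives (iii), and (ii) for $\g\ne so_7,so_9$.

For $so_9$ the image of $H$ has index $3$ in $\Aut(so_8)$, so $\dim J_n\sim\frac23\dim(\h^{\otimes n})^H$. For $so_7$ put $q_n=\dim(\h^{\otimes n}\otimes\h^\perp)^H$. Then $nq_{n-1}-q_n\le\dim J_n\le nq_{n-1}$, and $q_n$ is asymptotic to a positive multiple of $n^{-7}14^n$ by \eqref{laplace}. \qed

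\subsection{Generating the kernel}\label{sec:ker}
In this subsection $\g=sl_2$ and the ground field is any field of characteristic zero. Put
$$\omega(s,t;w)=\langle t|w|s\rangle-\langle s|w|t\rangle .$$
Let $a,b,a',b'$ be distinct labels, and let $u,v$ be words, possibly empty, which together contain each remaining label once. The associated \emph{$1$-loop relator} is
$$\rho=\omega(a,b;u[a',b']v)-\omega(a',b';v[a,b]u).$$
Its two terms come from opening a wheel with two forks $[a,b]$ and $[a',b']$ at one fork or at the other, as in \cite[\S3.4]{MS}. The Chmutov--Varchenko relation \cite{CV} reads $[[a,b],z]=\frac12(\kappa(b,z)a-\kappa(a,z)b)$. It shows that $W_n$ sends both terms to twice the trace of $[a,b]\,u\,[a',b']\,v$ in the adjoint representation. So the span $\mathcal R_n$ of the relators is an $\mathfrak S_n$-submodule of $\Ker W_n$.

\begin{lemma}\label{graft}
Replacing a label by the bracket of two new labels maps $\mathcal R_n$ into $\mathcal R_{n+1}$.
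\end{lemma}
\begin{proof}
For a label in $u$ or $v$, the result is a difference of two relators. The four other labels play symmetric roles up to sign, so it remains to replace $a$ by $[p,q]$. Put $w=u[a',b']v$ and $f(y)=\omega(a',b';vyu)$. We must show that
$$\delta(p,q,b):=\omega([p,q],b;w)-f([[p,q],b])$$
is zero modulo $\mathcal R_{n+1}$. Using \eqref{slide}, and then two relators with forks $[q,b]$ and $[a',b']$, we get
\begin{align*}
\omega([p,q],b;w)+\omega(q,[p,b];w)&=\omega(q,b;wp)-\omega(q,b;pw)\\
&\equiv f(p[q,b])-f([q,b]p)\\
&=f([[p,q],b])+f([q,[p,b]]).
\end{align*}
This says that $\delta(p,q,b)\equiv\delta(p,b,q)$. So, modulo $\mathcal R_{n+1}$, the function $\delta$ is symmetric in its last two arguments and antisymmetric in its first two. The two transpositions are conjugate in $\mathfrak S_3$, hence $2\delta\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ker}]
By \cite[\S3.3]{MS}, the kernel is zero for $n\le5$, and $\Ker W_6$ is the irreducible module of type $(3,1,1,1)$. For the relator with $u=x$, $v=y$, $a'=p$, $b'=q$, the AS and IHX relations give
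$$\rho=\big\langle a\,\big|-x[p,q]y-y[p,q]x+[[x,p],[q,y]]-[[x,q],[p,y]]\,\big|\,b\big\rangle .$$
The basis element $\langle a|pxqy|b\rangle$ has coefficient $-1$ here. So $\rho\ne0$, and $\mathcal R_6=\Ker W_6$.

In characteristic zero, every Lie identity of $sl_2$ is a consequence of its identities of degree $5$ \cite{Ra1,Fi}. Thus the multilinear identities are spanned by the polynomials $[z_j,[\dots,[z_6,g(z_1,\dots,z_5)]]]$, where $g\in\Ker W_6$ and the $z_i$ are Lie monomials. The corresponding element of $\mathcal C_n$ is obtained from $g$ by attaching a rooted tree at each of its six legs, the root included. This is an iteration of the operation of Lemma \ref{graft}, so the element lies in $\mathcal R_n$.
\end{proof}

\section{Covariants and Lie polynomials}\label{sec:4}

We first turn thinness into a statement about supports. We then construct operators which preserve $L$ and act as invariant scalars. These allow us to treat the leading terms of Lie polynomials as if they formed modules. A descending induction through the listed subalgebras finishes the proof.

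In this section $N$ denotes a sufficiently large integer, which may change from line to line. For a space $S$ of maps, $S(x)$ is the space of their values at $x$.

\subsection{Supports and thin modules}
Let a reductive group $K$ act linearly on a finite-dimensional space $E$, and put $B=\C[E^m]^K$. Let $Y_k\subset\Spec B$ be the image of the tuples of rank at most $k$. It is closed.

\begin{lemma}\label{thin}
Let $M$ be a finitely generated $B$-module with a compatible polynomial action of $GL_m$. If $M$ is supported in $Y_k$, then it is $k$-thin.
\end{lemma}
\begin{proof}
Let $\mathfrak d$ be the ideal of $Y_k$. By the Cauchy formula, the constituents of $B/\mathfrak d$ have at most $k$ rows. A power of $\mathfrak d$ kills $M$. Each $\mathfrak d^iM/\mathfrak d^{i+1}M$ is a quotient of $(B/\mathfrak d)\otimes E'$ for a finite-dimensional polynomial module $E'$, and is therefore $k$-thin by the Littlewood--Richardson rule.
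\end{proof}

Suppose now that $\dim E=k\le m$ and that $K$ preserves a nondegenerate quadratic form on $E$. Let $\Gamma\in B$ be the Gram determinant of $x_1,\dots,x_k$. Up to a scalar it does not depend on the form. Let $U=\{\Gamma\ne0\}$ be the set of tuples whose first $k$ entries are a basis of $E$.

\begin{lemma}\label{nak}
Let $M$ be a $B$-module of $K$-equivariant polynomial maps from $E^m$ to a finite-dimensional $K$-module.
\begin{itemize}
\item[(i)] Let $S\subset M$ be a subspace. If $S(x)=M(x)$ for all $x\in U$, and the dimension of this space is constant on $U$, then $\Gamma^NM\subset BS$.
\item[(ii)] Suppose that $M$ has a compatible polynomial action of $GL_m$. If a $GL_m$-submodule $M'$ contains $\Gamma^NM$, then $M/M'$ is $(k-1)$-thin.
\end{itemize}
\end{lemma}
\begin{proof}
The module $M$ is finitely generated, by Hilbert's theorem. In (i), the spaces $M(x)$ form a vector bundle on the affine variety $U$, and $S$ generates it. So for $c\in M$ we can write $\Gamma^Nc=\sum f_is_i$ with $f_i\in\C[E^m]$ and $s_i\in S$. The Reynolds operator replaces the $f_i$ by invariants. Apply this to generators of $M$.

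In (ii), put $Q=\{c\in M:Bc\subset M'\}$. The support of $M/Q$ is $GL_m$-stable and lies in $\{\Gamma=0\}$. Hence it lies in $Y_{k-1}$, and Lemma \ref{thin} applies.
\end{proof}

\subsection{Scalar operators}
We use the Capelli polynomial
$$\mathrm{Cap}_q(z;y)=\sum_{\sigma\in\mathfrak S_q}\mathrm{sgn}(\sigma)\,y_0z_{\sigma(1)}y_1\cdots z_{\sigma(q)}y_q .$$
If $z_1,\dots,z_q\in\End V$ are linearly independent, it is nonzero for suitable $y_i\in\End V$. Indeed, for $y_i$ of rank one it is a nonzero matrix times $\det(\phi_i(z_ju_i))$, where the $u_i\in V$ and $\phi_i\in V^*$ are arbitrary nonzero elements, and the functionals $z\mapsto\phi(zu)$ span $(\End V)^*$.

Let $\fk\subset\End V$ be a Lie subalgebra of dimension $k$, with $1\le k\le m$, which acts irreducibly. Then $\fk$ is reductive, its center consists of scalars, and the trace form is nondegenerate on it. Its normalizer $\tilde K$ in $GL(V)$ is reductive. Put $\tilde B=\C[\fk^m]^{\tilde K}$, and let $\mathcal M$ be the associative algebra, without unit, generated by the projections $\fk^m\to\End V$.

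\begin{lemma}\label{scalar}
Let $\mathcal N$ be a two-sided ideal of $\mathcal M$ with $\mathcal N(x)\ne0$ for all $x\in U$. Then $\Gamma^N\tilde B\cdot\mathrm{Id}_V\subset\mathcal N$.
\end{lemma}
\begin{proof}
Let $T\subset\tilde B$ be the unital algebra generated by the traces of elements of $\mathcal M$. It contains $\Gamma$. By Burnside's theorem, $\mathcal M(x)=\mathcal N(x)=\End V$ for $x\in U$. The first two steps below are close to \cite{Vi}, and the third is Razmyslov's argument.

\emph{Step 1: $\tilde B$ is a finite $T$-module.} If all traces vanish at $x$, then the $x_i$ generate a Lie algebra of nilpotent matrices. It lies in the nilradical of a Borel subalgebra of $\fk$, so $0\in\overline{\tilde Kx}$. Thus $\tilde B/T_+\tilde B$ is finite-dimensional, and the graded Nakayama lemma applies. In particular $T$ is finitely generated.

\emph{Step 2: $\Gamma^N\tilde B\subset T$.} By Step 1 it suffices to show that $T[\Gamma^{-1}]=\tilde B[\Gamma^{-1}]$. By Cramer's rule, the coordinates of $x_{k+1},\dots,x_m$ in the basis $x_1,\dots,x_k$ lie in $T[\Gamma^{-1}]$. So we may assume that $m=k$. The morphism $U/\tilde K\to\Spec T[\Gamma^{-1}]$ is then $GL_k$-equivariant, its source is homogeneous, and it is onto by Step 1. It is also injective. Indeed, traces determine an irreducible representation up to conjugation, and a matrix which conjugates one basis of $\fk$ to another lies in $\tilde K$. A bijective equivariant morphism of homogeneous complex varieties is an isomorphism.

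\emph{Step 3.} Let $q=(\dim V)^2$, and let $\mathcal K\subset\mathcal N$ be the span of the $\mathrm{Cap}_q(z;y)$ with $z_i\in\mathcal M$ and $y_i\in\mathcal N$. As $\mathrm{Cap}_q$ is alternating in $q=\dim\End V$ variables,
$$\sum_{i=1}^q\mathrm{Cap}_q(z_1,\dots,\mu z_i,\dots,z_q;y)=\dim V\cdot\tr(\mu)\,\mathrm{Cap}_q(z;y).$$
Hence $T\mathcal K\subset\mathcal K$. For $x\in U$, the space $\mathcal K(x)$ is a nonzero ideal of $\End V$, so it equals $\End V$. Lemma \ref{nak}(i) gives $\Gamma^N\mathrm{Id}_V\in\tilde B\mathcal K$. By Step 2, after increasing $N$, we get $\Gamma^N\tilde B\,\mathrm{Id}_V\subset T\mathcal K\subset\mathcal N$.
\end{proof}

\begin{corollary}\label{base}
Let $\fs$ be a simple Lie algebra of dimension $k\le m$. Then $\Gamma^N\Cov(\fs)\subset L(\fs)$, and $\Cov(\fs)/L(\fs)$ is $(k-1)$-thin.
\end{corollary}
\begin{proof}
Take the adjoint module in Lemma \ref{scalar}, with $\mathcal N=\mathcal M$. The group $\tilde K$ acts on $\fs$ through the whole of $\Aut(\fs)$. Since $\mathcal M$ preserves $L(\fs)$, we get $\Gamma^N\tilde BL(\fs)\subset L(\fs)$. The values of $L(\fs)$ at any point of $U$ fill $\fs$, so Lemma \ref{nak} gives both claims.
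\end{proof}

From now on $\fk$ is a listed subalgebra of dimension $k$, and $K,\p,Z$ are as in Lemma \ref{props}. We put $B=\C[\fk^m]^K$, and $\Gamma$ and $U$ refer to $\fk^m$. Let $\pi_\p$ be the orthogonal projection of $\g$ onto $\p$. Let $\mathcal A$ be the associative algebra of maps $\g^m\to\End\g$ generated by the $\ad X_i$. It preserves $L$.

\begin{lemma}\label{proj}
There is an $N$ such that, for each $b\in B$, some $\mu_b\in\mathcal A$ restricts to $\Gamma^Nb\,\pi_\p$ on $\fk^m$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the two-sided ideal of those $\mu\in\mathcal A$ with $\mu(x)\fk=0$ for all $x\in\fk^m$. Let $V$ be a summand of $\p$. We claim that $\mathcal N(x)V\ne0$ for each $x\in U$.

If $\fk$ is not simple, its simple ideals have dimension less than $k$. So $\mathrm{Cap}_k(\ad X_1,\dots,\ad X_k;y)$ lies in $\mathcal N$ for all $y_i\in\mathcal A$. As $V$ is faithful and irreducible, the $y_i$ can be chosen so that this element is nonzero on $V$ at $x$.

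If $\fk$ is simple, let $x^1,\dots,x^k$ be the basis dual to $x_1,\dots,x_k$ for the Killing form of $\fk$. Then $\Gamma x^i\in\Cov(\fk)$. By Corollary \ref{base}, $\Gamma^Nx^i$ is a Lie polynomial $u_i$ on $\fk^m$ for every large $N$. So $\Omega_N=\sum_i\ad X_i\ad u_i\in\mathcal A$ restricts to $\Gamma^N$ times the Casimir operator. By Lemma \ref{props}(c), $\Omega_N^2-\Omega_{2N}$ restricts to $\beta(\beta-1)\Gamma^{2N}\pi_\p$, which proves the claim.

Apply Lemma \ref{scalar} to $\fk\subset\End V$ and to the image of $\mathcal N$. By Lemma \ref{props}(b) we have $B\subset\tilde B$. So we obtain $\mu_b\in\mathcal N$ which acts on $V$ as $\Gamma^Nb$. It acts in the same way on the other summands of $\p$, because it is $K$-equivariant and $K$ permutes them transitively.
\end{proof}

\subsection{Leading terms of Lie polynomials}

\begin{proposition}\label{lead}
The following modules are $(k-1)$-thin:
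$$M^1_\p/L^1,\qquad M^j/L^j\ \ (j\ge2),\qquad M^0/\gr^0,\qquad M^1/\gr^1 .$$
\end{proposition}
\begin{proof}
For $x\in U$ and a summand $V$ of $\p$, the map $V\to V^m$, $\xi\mapsto[\xi,x]$, is injective. Let $\fn_{x,V}$ be its cokernel, and put $\fn_x=\bigoplus_V\fn_{x,V}$. Regard elements of $M^j$ as functions of $x$ whose values are polynomials in $p$. Then
$$M^j(x)\subset\mathcal V^j_x:=(S^j\fn_x^*\otimes\g)^Z,\qquad M^1_\p(x)\subset\textstyle\bigoplus_V\fn_{x,V}^*\otimes V .$$
The dimensions of the right-hand sides do not depend on $x\in U$.

\emph{Order one.} For $\ell\in L$, Lemma \ref{proj} shows that $\mu_b\ell\in L\cap F^1$. If moreover $\ell_0(x)=0$ at a point $x$, then
\begin{equation}\label{mub}
(\mu_b\ell)_1(x;p)=\Gamma(x)^Nb(x)\,\ell_1(x;p).
\end{equation}
In particular $\Gamma^NBL^1\subset L^1$.

Fix $x\in U$. The space $L^1(x)$ is stable under the action of $\fk$ on values. By Lemma \ref{props}(a), it has the form $\bigoplus_VS_V\otimes V$ with $S_V\subset\fn_{x,V}^*$. Suppose that $S_V\neq\fn_{x,V}^*$ for some $V$. Then there is $p\in V^m$, not of the form $[\xi,x]$, such that $\ell_1(x;p)=0$ for all $\ell\in L\cap F^1$.

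The map $\ell\mapsto(\ell_0(x),\ell_1(x;p))$ is a Lie homomorphism $L\to\fk\ltimes V$. Its image projects onto $\fk$. It meets $V$ trivially, by \eqref{mub} with $b=1$. So the image is the graph of a $1$-cocycle $\fk\to V$, which sends $x_i$ to $p_i$. But $H^1(\fk,V)=0$, as $\fk$ is reductive and $V$ is irreducible and nontrivial. Hence $p=[\xi,x]$ for some $\xi\in V$, a contradiction.

Therefore $L^1(x)=\bigoplus_V\fn_{x,V}^*\otimes V$. By Lemma \ref{nak}(i) and the inclusion $\Gamma^NBL^1\subset L^1$, we get
\begin{equation}\label{one}
\Gamma^NM^1_\p\subset L^1 .
\end{equation}

\emph{Order $j\ge2$.} We have $[L^i,L^{i'}]\subset L^{i+i'}$. By \eqref{one}, the iterated brackets of $j$ elements of $\Gamma^NM^1_\p$ span a $B$-module $S$ contained in $L^j$. For $x\in U$, the space $S(x)$ contains all the elements
$$\phi_1\cdots\phi_j\otimes[v_j,[\dots,[v_2,v_1]]],\qquad\phi_i\in\fn_{x,V_i}^*,\quad v_i\in V_i .$$
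These span $\mathcal V^j_x$. For the special pair this follows from Lemma \ref{props}(e). For the other pairs it follows from Lemma \ref{props}(d), because a sequence of nonzero weights with sum in $\Xi$ can be reordered so that all its partial sums lie in $\Xi$. Lemma \ref{nak}(i) now gives $\Gamma^NM^j\subset L^j$.

\emph{Arbitrary covariants.} The invariant $\tr\mu_b\in A$ restricts to $\dim\p\cdot\Gamma^Nb$ on $\fk^m$. Hence $\Gamma^NB\gr^j\subset\gr^j$. We claim that $\gr^j(x)=\mathcal V^j_x$ for $j=0,1$ and $x\in U$. If the pair is not special, this already holds for $L^j(x)$.

For the special pair, the matrix cube $(\sum t_iX_i)^3$ is a covariant of $so_7$ for any scalars $t_i$. A Cartan subalgebra of $G_2$ is given in one of $so_7$ by the equation $a_1+a_2+a_3=0$, which is not preserved by cubing. So the $\fk$-module $\gr^0(x)$ strictly contains $\fk$, and equals $\g$. Then $\gr^1(x)\supset[\gr^0(x),L^1(x)]=\fn_x^*\otimes\g$, which proves the claim.

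Thus $\Gamma^NM^j\subset\gr^j$ for $j=0,1$. In each case Lemma \ref{nak}(ii) completes the proof.
\end{proof}

\subsection{The descending induction}
We use Richardson's theorem \cite{Ri}: the $G$-orbit of $x\in\g^m$ is closed if and only if the subalgebra generated by $x$ is reductive in $\g$. Let $\pi\colon\g^m\to\Spec A$ be the quotient map. The sets $Y_k$ are now taken in $\Spec A$.

\begin{lemma}\label{deep}
Let $e\le k<d$, and suppose that $\Cov/L$ is $k$-thin.
\begin{itemize}
\item[(i)] If no listed subalgebra has dimension $k$, then $\Cov/L$ is $(k-1)$-thin.
\item[(ii)] If $\fk$ is listed and has dimension $k$, then $F^j/(L\cap F^j)$ is $(k-1)$-thin for large $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q=\{c\in\Cov:Ac\subset L\}$, and let $\Sigma$ be the support of $\Cov/Q$. Take a point $\pi(x)\in\Sigma$ with $Gx$ closed, and let $\mathfrak r$ be the subalgebra generated by $x$. We first show that $\dim\mathfrak r\le k$.

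Suppose not. By Lemma \ref{list}, $\kappa$ is nondegenerate on $\mathfrak r$. So there are $u_0,\dots,u_k\in L$ whose Gram determinant $g\in A$ is nonzero at $x$. Introduce new variables $y_0,\dots,y_k$, with Gram determinant $\Delta$. The power $\Delta^N$ generates the irreducible module whose diagram has $k+1$ rows of length $2N$. For any $c\in\Cov$, the covariant $\Delta^Nc$ in $m+k+1$ variables therefore lies in components with $\lambda_{k+1}\ge2N$. Thinness does not depend on the number of variables, so $\Delta^Nc$ is a Lie polynomial, with $N$ independent of $c$. Substituting $y_i=u_i$ gives $g^N\Cov\subset L$. Hence $g^N\Cov\subset Q$, which contradicts $\pi(x)\in\Sigma$.

By Lemma \ref{list}, it follows that $\Sigma\subset Y_{k-1}$ in case (i), and Lemma \ref{thin} concludes. In case (ii) it follows that
\begin{equation}\label{supp}
\Sigma\subset Y_{k-1}\cup\pi(\fk^m).
\end{equation}
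Let $O$ be the set of tuples which span a conjugate of $\fk$. It is a single orbit of $G\times GL_m$, so it is smooth and open in its closure $\overline O$. Let $\mathcal I\subset\C[\g^m]$ be the ideal of $\overline O$, and put $P=\mathcal I^G$.

Fix $x\in U$. Its $G$-orbit is closed and disjoint from $\overline O\setminus O$. So there is $a\in A$ which vanishes on $\overline O\setminus O$ and has $a(x)\ne0$. An element of $F^j$ vanishes to order $j$ at every point of $O$, and $\overline O\cap\{a\ne0\}$ is smooth. Hence
$$F^j[a^{-1}]\subset(\mathcal I^j\otimes\g)^G[a^{-1}].$$
By Hilbert's theorem, $\bigoplus_j(\mathcal I^j)^G$ is a finitely generated algebra, and $\bigoplus_j(\mathcal I^j\otimes\g)^G$ is a finite module over it. The algebra generators with $j>0$ lie in $P$. Consequently, for each $t$, we have $(\mathcal I^j\otimes\g)^G\subset P^t\Cov$ for large $j$.

Now $\pi(x)\notin Y_{k-1}$, because $\Gamma(x)\ne0$. By \eqref{supp}, some power $P^t$ kills the localization of $\Cov/Q$ at $\pi(x)$. So for large $j$ the support of $F^j/(Q\cap F^j)$ does not contain $\pi(x)$. This support is $GL_m$-stable, and the tuples spanning $\fk$ form one $GL_m$-orbit. By \eqref{supp}, the support therefore lies in $Y_{k-1}$. Lemma \ref{thin} and the inclusion $Q\subset L$ give (ii).
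\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The module $F^i/(L\cap F^i)$ is an extension of $\gr^i/L^i$ by $F^{i+1}/(L\cap F^{i+1})$. So Lemma \ref{deep}(ii) and Proposition \ref{lead} yield the following statement.

\smallskip
$(*)$ \emph{If $\Cov/L$ is $k$-thin and $\fk$ is listed of dimension $k$, then $F^2/(L\cap F^2)$ is $(k-1)$-thin.}
\smallskip

We show by descending induction that $\Cov/L$ is $k$-thin for $d>k\ge e$. The case $k=d-1$ is Corollary \ref{base}. Suppose that the claim holds for some $k>e$. If no listed subalgebra has dimension $k$, apply Lemma \ref{deep}(i).

Otherwise let $\fk$ be that subalgebra. The pair is not special, so $M^1=M^1_\p$, and $\gr^1/L^1$ is $(k-1)$-thin by Proposition \ref{lead}. By Lemma \ref{props}(b), $\fk$ is simple and $M^0=\Cov(\fk)$. Since $L^0=L(\fk)$, the module $\gr^0/L^0$ is $(k-1)$-thin by Corollary \ref{base}. Together with $(*)$, this shows that $\Cov/L$ is $(k-1)$-thin, and the induction is complete.

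We may now apply $(*)$ to $\fk=\h$, which gives $L\cap F^2\approx F^2$. The rest of (i), and (ii), are contained in Proposition \ref{lead}. Statement (iii) is Corollary \ref{base} for $\h$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BdS} A. Borel, J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949).
\bibitem{BPV} J. L. Bourjaily, M. Plesser, C. Vergu, \emph{The many colours of amplitudes}, arXiv:2412.21189.
\bibitem{CV} S. Chmutov, A. Varchenko, \emph{Remarks on the Vassiliev knot invariants coming from $sl_2$}, Topology 36 (1997).
\bibitem{DMS} V. Dotsenko, F. Mashurov, B. Sartayev, \emph{Invariant operations on vector fields on the line are Lie polynomials}, arXiv:2611.11900.
\bibitem{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras} and \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) 6 (1957).
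\bibitem{Fi} V. T. Filippov, \emph{On the variety of Mal'tsev algebras}, Algebra i Logika 20 (1981).
\bibitem{Fo} E. Formanek, \emph{Invariants and the ring of generic matrices}, J. Algebra 89 (1984).
\bibitem{GRZ} A. Giambruno, A. Regev, M. Zaicev, \emph{Simple and semisimple Lie algebras and codimension growth}, Trans. Amer. Math. Soc. 352 (2000), 1935--1946.
\bibitem{HM} N. Habegger, G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology 39 (2000).
\bibitem{KS} Y. Karasik, Y. Shpigelman, \emph{On the codimension sequence of $G$-simple algebras}, arXiv:1312.4167.
\bibitem{Lo} I. Losev, \emph{On invariants of a set of elements of a semisimple Lie algebra}, J. Lie Theory 20 (2010), 17--30.
\bibitem{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem{MS} J.-B. Meilhan, S. Suzuki, \emph{Riordan trees and the homotopy $sl_2$ weight system}, arXiv:1507.04454.
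\bibitem{Ra1} Yu. P. Razmyslov, \emph{Finite basing of the identities of a matrix algebra of second order over a field of characteristic zero}, Algebra i Logika 12 (1973).
\bibitem{Ra2} Yu. P. Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.
\bibitem{Re} A. Regev, \emph{Codimensions and trace codimensions of matrices are asymptotically equal}, Israel J. Math. 47 (1984).
\bibitem{Ri} R. W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. 57 (1988).
\bibitem{Vi} E. B. Vinberg, \emph{On invariants of a set of matrices}, J. Lie Theory 6 (1996), 249--269.
\end{thebibliography}
\end{document}
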